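# Percolation on preferential attachment models: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the theorem of Hazra, van der Hofstad and Ray that identifies the giant component and the critical percolation threshold of affine preferential attachment models. The local limit follows from the chain rule, the threshold of the limiting tree from two explicit test functions, and the uniqueness of the giant from the edges of the last $\varepsilon n$ vertices. No Pólya urn representation, expansion estimate, spectral theory or spine decomposition is needed. The local limit theorem is proved for i.i.d. out-degrees with finite mean, and the threshold is identified in that setting as well.

## 1 Introduction

In a preferential attachment model, vertices arrive one at a time and favour neighbours of large degree. Bond percolation, which retains each edge independently with probability $\pi$, tests how well such a network withstands random damage.

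Bollobás and Riordan showed that the Barabási–Albert model keeps a giant component under arbitrarily severe random damage [8], and found the positive threshold for uniform attachment [9]. Dereich and Mörters [10] treated models with conditionally independent edges. For fixed out-degree and a general affine rule, the threshold was found by Hazra, van der Hofstad and Ray [15]. This is the main theorem of Ray's thesis [20, Section 6.4]. Finer properties of related models are studied in [4, 13, 17, 19], and [16] is a recent survey.

The only proof of this theorem that we know, that of [15, 20], has three parts.

1. The local limit is identified through Pólya urn representations, concentration estimates and a Beta–Gamma coupling [20, Chapters 3–4], following Berger, Borgs, Chayes and Saberi [5] and Garavaglia, Hazra, van der Hofstad and Ray [14].
2. The threshold of the limiting tree is found from a spectral radius, a spine decomposition and a Kesten–Stigum theorem, with a separate argument for $\delta\le0$ [20, Chapter 5].
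3. The graphs are shown to be large-set expanders, so that a theorem of Alimohammadi, Borgs and Saberi [2] applies [20, Chapter 6].

We replace each part by a direct argument. None of the cited results is used in our proofs.

**Organisation of the paper.** Section 2 contains the definitions and the theorems. We prove local convergence in Section 3, find the threshold of the tree in Section 4, and transfer it to the graphs in Section 5. Section 6 discusses percolation with random out-degrees.

## 2 Models and main results

### 2.1 Model definition

Let $M$ take values in $\{1,2,\dots\}$, with $p_k=\mathbb P(M=k)$ and $\mu=\mathbb E[M]<\infty$. Fix $\delta>-\min\operatorname{supp}(M)$, and put
$$\sigma=2\mu+\delta,\qquad \chi=\frac{\mu+\delta}{\sigma},\qquad\text{so that}\qquad 1-\chi=\frac{\mu}{\sigma}.$$
Let $\boldsymbol m=(m_v)_{v\ge3}$ be i.i.d. copies of $M$, and let $\mathbb P_m$ denote probability given $\boldsymbol m$.

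Start from any finite multigraph on $\{1,2\}$ for which the following rule defines probabilities. Vertex $v\ge3$ places its edges $(v,1),\dots,(v,m_v)$ in turn. Edge $(v,j)$ *attaches to* a vertex $u\le v$ with probability proportional to its weight. In terms of the current degrees, each $u<v$ has weight $d_u+\delta$, while $v$ itself has weight

- $d_v+1+j\delta/m_v$ in **model (A)**;
- $d_v+(j-1)\delta/m_v$ in **model (B)**;
- $0$ in **model (D)**.

We write $G_n$ for the graph on the first $n$ vertices and $G_n(\pi)$ for its percolation. For $M\equiv m$, these are models (a), (b) and (d) of [20].

In all three models, the weight of $v$ itself is $O(m_v)$. The total weight $c_{v,j}$ depends only on $\boldsymbol m$, and
$$c_{v,j}=2(m_3+\dots+m_{v-1})+v\delta+O(m_v). \tag{2.1}$$
This lets us treat the three models together.

### 2.2 The random Pólya point tree

Each node $\omega$ of $\mathrm{RPPT}(M,\delta)$ has an *age* $A_\omega\in(0,1]$, which stands for its birth time. The root $\varnothing$ has a uniform age. Every other node has a label, $\mathsf O$ or $\mathsf Y$, according to whether it was born before or after its parent.

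Given its label, each node independently draws an out-degree $k_\omega$, and then a Gamma variable $\Gamma_\omega$ of rate $1$, as follows:

| node | $\mathbb P(k_\omega=k)$ | number of $\mathsf O$-children | shape of $\Gamma_\omega$ |
|---|---|---|---|
| root | $p_k$ | $k$ | $k+\delta$ |
| label $\mathsf O$ | $(k+\delta)p_k/(\mu+\delta)$ | $k$ | $k+\delta+1$ |
| label $\mathsf Y$ | $kp_k/\mu$ | $k-1$ | $k+\delta$ |

The $\mathsf O$-children have ages $U_i^{1/\chi}A_\omega$, for independent uniform $U_i\in[0,1]$. Independently, the ages of the $\mathsf Y$-children, listed in increasing order, form a Poisson process on $(A_\omega,1]$ with intensity
$$(1-\chi)\,\Gamma_\omega A_\omega^{\chi-1}y^{-\chi}\,dy. \tag{2.2}$$

For $M\equiv m$, this is the Pólya point tree $\mathrm{PPT}(m,\delta)$. Let $\zeta(\pi)$ be the probability that the cluster of the root is infinite after percolation.

### 2.3 Main results

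**Theorem 2.1 (Critical percolation threshold).** *Let $M\equiv m\ge2$ and $\delta>-m$. In each of the three models, and for every $\pi\in[0,1]$, the two largest components of $G_n(\pi)$ satisfy*
$$\frac{|\mathcal C_1|}{n}\xrightarrow{\ \mathbb P\ }\zeta(\pi),\qquad \frac{|\mathcal C_2|}{n}\xrightarrow{\ \mathbb P\ }0 .$$
*Moreover, $\zeta(\pi)>0$ if and only if $\pi>\pi_c$, where*
$$\pi_c=\frac{\max\{\delta,0\}}{2\big(m(m+\delta)+\sqrt{m(m-1)(m+\delta)(m+1+\delta)}\big)} .$$

Give vertex $v$ of $G_n$ the mark $v/n$, and mark the nodes of the tree by their ages. Let $B_r(v)$ and $B_r(\varnothing)$ denote the marked rooted $r$-neighbourhoods. Two finite marked rooted graphs are close when some rooted isomorphism between them nearly preserves the marks.

**Theorem 2.2 (Local convergence).** *Let $\mathbb E[M]<\infty$. In each of the three models, $G_n$ converges vertex-marked locally in probability to $\mathrm{RPPT}(M,\delta)$. That is, for every $r$ and every bounded measurable $\varphi$ that is almost surely continuous at $B_r(\varnothing)$,*
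$$\frac1n\sum_{v\le n}\varphi(B_r(v))\xrightarrow{\ \mathbb P\ }\mathbb E[\varphi(B_r(\varnothing))].$$

**Observations.**

1. Theorem 2.1 is stated in [15, 20] for initial graphs with a vertex of degree at most $m$. We do not need this restriction.
2. Theorem 2.2 is the principal result of Part I of the thesis [20, Section 4.2], where $\mathbb E[M^p]<\infty$ is assumed for some $p>1$.

**Idea of the proof, and its sources.**

*The local limit.* Once we prescribe every edge that attaches to a finite set of vertices, we know their degrees at all times. The probability of the prescription is then an explicit product. Product formulas for subgraph probabilities go back to Bollobás and Riordan [7]. Comparing age densities and applying the second moment method is the plan of [14].

*The threshold.* We use logarithmic time, as in [10], and the weight $(\text{age})^{-1/2}$, which appears in [15] and, for uniformly grown graphs, in [21]. For $\pi\le\pi_c$, each node loses a fixed amount of expected weight when it reproduces. For $\pi>\pi_c$, the weight times a sine profile grows in expectation. Sine profiles are classical for branching processes killed outside an interval [18], and such killing is applied to growing graphs in [13, 17]. Deducing survival from a small multiple of a test function is also standard; see [6, Section 5].

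*The giant.* We take a union bound over partitions of the large clusters, as in [1, 3]. The additional edges come from letting the graph grow a little longer, with $\pi$ unchanged. This is why we need neither expansion nor continuity of $\zeta$. Late vertices also serve as connectors in the distance bounds of [12].

## 3 Local convergence

Fix $r$, and let $o_1,o_2$ be independent uniform vertices of $G_n$.

**Proposition 3.1 (Two neighbourhoods).** *For almost every $\boldsymbol m$, under $\mathbb P_m$, the neighbourhoods $B_r(o_1)$ and $B_r(o_2)$ are disjoint with high probability, and converge jointly in distribution to two independent copies of $B_r(\varnothing)$.*

### 3.1 Two product formulas

Let $T_r$ consist of generations $0,\dots,r$ of the tree, whose nodes we call *inner*, together with the $\mathsf Y$-labelled nodes of generation $r+1$. With this choice, the endpoint of smaller age of every edge of $T_r$ is inner.

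The *shape* $\mathbf t$ of a pair of independent copies of $T_r$ records the two ordered trees, with their labels and out-degrees, but not their ages. There are countably many shapes. We write $V(\mathbf t)$, $V^\circ(\mathbf t)$ and $E(\mathbf t)$ for the nodes, inner nodes and edges.

Let $D_{\mathbf t}\subset(0,1]^{V(\mathbf t)}$ be the set of vectors $x$ of distinct ages that agree with the labels and with the order of the $\mathsf Y$-children. For an edge $e$, let $x_e$ be the larger of the ages of its endpoints. Let $i_\omega$ be the number of neighbours of $\omega$ whose age exceeds $x_\omega$. With $z^{\overline i}=z(z+1)\cdots(z+i-1)$, define
$$F_{\mathbf t}(x)=\prod_{\omega\in V^\circ(\mathbf t)}(k_\omega+\delta)^{\overline{i_\omega}}\;x_\omega^{(1-\chi)(k_\omega+\delta)}\prod_{e\in E(\mathbf t)}\frac{x_e^{-\chi}}{\sigma},$$
$$p_{\mathbf t}=\prod_{\omega\in V(\mathbf t)}p_{k_\omega},\qquad J_{\mathbf t}=\prod_{\omega\text{ labelled }\mathsf Y}k_\omega .$$

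**Lemma 3.2 (Density in the tree).** *Two independent copies of $T_r$ have shape $\mathbf t$ and ages in $dx$ with probability $p_{\mathbf t}J_{\mathbf t}F_{\mathbf t}(x)\,dx$, for $x\in D_{\mathbf t}$.*

A *placement* of $\mathbf t$ in $G_n$ consists of

- vertices $v_\omega=nx_\omega$, with $x\in D_{\mathbf t}$ and $m_{v_\omega}=k_\omega$ for all $\omega$;
- an index $j_\omega\in\{1,\dots,k_\omega\}$ for each $\mathsf Y$-labelled $\omega$.

Thus each choice of vertices gives $J_{\mathbf t}$ placements. A placement *occurs* when the following conditions hold:

1. for each $\mathsf Y$-labelled $\omega$, edge $(v_\omega,j_\omega)$ attaches to the vertex of the parent of $\omega$;
2. for each $\omega$ of generation less than $r$, the remaining edges placed by $v_\omega$ attach, in order, to the vertices of its $\mathsf O$-children;
3. no other edge of $G_n$, self-loops included, attaches to an inner vertex.

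We call the edges in conditions 1 and 2 *prescribed*. They correspond to the edges of $\mathbf t$. When a placement occurs, the $r$-neighbourhoods of its two roots are disjoint, and equal the inner parts of the two trees with marks $x$.

**Lemma 3.3 (Probability of a placement).** *For almost every $\boldsymbol m$, every $\mathbf t$ and every $\varepsilon>0$, uniformly over placements with all $x_\omega\ge\varepsilon$,*
$$\mathbb P_m(\text{the placement occurs})=(1+o(1))\,n^{-|E(\mathbf t)|}F_{\mathbf t}(x).$$

**Proof of Proposition 3.1 subject to Lemmas 3.2 and 3.3.** By the strong law of large numbers, almost surely, for every $k$, the measure giving mass $1/n$ to each point $v/n\le1$ with $m_v=k$ converges weakly to $p_k$ times Lebesgue measure on $[0,1]$.

The roots of a given placement equal $(o_1,o_2)$ with probability $n^{-2}$. Also, $|V(\mathbf t)|=|E(\mathbf t)|+2$, and $D_{\mathbf t}$ has null boundary. Lemma 3.3 therefore gives, for bounded continuous $g$,
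$$\sum_{\substack{\text{placements of }\mathbf t\\ \min x\ge\varepsilon}}g(x)\,\mathbb P_m\big(\text{it occurs with roots }(o_1,o_2)\big)\longrightarrow\int_{D_{\mathbf t}\cap\{\min x\ge\varepsilon\}}g(x)\,p_{\mathbf t}J_{\mathbf t}F_{\mathbf t}(x)\,dx. \tag{3.1}$$

The events on the left are disjoint, also for different shapes, since an occurring placement can be read off by exploring $G_n$ from its roots.

Fix $\eta>0$. By Lemma 3.2, we can choose $\varepsilon$ and finitely many shapes so that the right-hand sides with $g=1$ sum to more than $1-\eta$. For large $n$, the corresponding events in $G_n$ then also have total probability more than $1-\eta$. On these events the neighbourhoods are disjoint, and (3.1) and Lemma 3.2 identify their limiting law. Letting $\eta\downarrow0$ completes the proof. ∎

**Proof of Lemma 3.2.** Consider a node of age $x$ whose variable $\Gamma$ has shape $\nu$. The intensity (2.2) has total mass $\Gamma(x^{\chi-1}-1)$. Hence the density of having exactly $\ell$ children labelled $\mathsf Y$, with ages $y_1<\dots<y_\ell$, is
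$$\mathbb E\big[\Gamma^\ell e^{-\Gamma(x^{\chi-1}-1)}\big]\prod_{i\le\ell}(1-\chi)x^{\chi-1}y_i^{-\chi}=\nu^{\overline\ell}\,x^{(1-\chi)\nu}\prod_{i\le\ell}(1-\chi)y_i^{-\chi}. \tag{3.2}$$
Here we used $\mathbb E[\Gamma^\ell e^{-\lambda\Gamma}]=\nu^{\overline\ell}(1+\lambda)^{-\nu-\ell}$. We assign the factor $(1-\chi)y_i^{-\chi}$ to the $i$-th child, and collect the factors of each node $\omega$, writing $k=k_\omega$.

- A root contributes $p_k(k+\delta)^{\overline{i_\omega}}x_\omega^{(1-\chi)(k+\delta)}$.
- A $\mathsf Y$-labelled node contributes
$$(1-\chi)x_\omega^{-\chi}\cdot\frac{kp_k}{\mu}=kp_k\,\frac{x_\omega^{-\chi}}{\sigma}.$$
If it is inner, it also contributes $(k+\delta)^{\overline{i_\omega}}x_\omega^{(1-\chi)(k+\delta)}$.
- An $\mathsf O$-labelled node has $i_\omega-1$ children labelled $\mathsf Y$. If its parent has age $y$, it contributes
$$\chi y^{-\chi}x_\omega^{\chi-1}\cdot\frac{(k+\delta)p_k}{\mu+\delta}\cdot(k+\delta+1)^{\overline{i_\omega-1}}x_\omega^{(1-\chi)(k+\delta+1)}=p_k\,\frac{y^{-\chi}}{\sigma}\,(k+\delta)^{\overline{i_\omega}}x_\omega^{(1-\chi)(k+\delta)}.$$

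The product of these contributions is $p_{\mathbf t}J_{\mathbf t}F_{\mathbf t}(x)$. ∎

**Proof of Lemma 3.3.** Almost surely, $m_3+\dots+m_v\sim\mu v$, and hence $m_v=o(v)$. By (2.1), $c_{v,j}\sim\sigma v$ uniformly in $j$. Summation by parts then gives, uniformly in $y\in[\varepsilon,1]$,
$$\sum_{yn<v\le n}\ \sum_{j\le m_v}\frac1{c_{v,j}}=(1+o(1))\sum_{yn<v\le n}\frac{m_v}{\sigma v}=(1-\chi)\log(1/y)+o(1). \tag{3.3}$$

We reveal the edges in chronological order, and multiply the conditional probabilities that each obeys conditions 1–3, given that all earlier edges do.

*Prescribed edges.* The successive edges attaching to an inner vertex $v_\omega$ find it with weights $k_\omega+\delta,\ k_\omega+\delta+1,\dots$. Edge $e$ is placed by vertex $nx_e$. These edges therefore contribute
$$(1+o(1))\prod_{\omega\in V^\circ(\mathbf t)}(k_\omega+\delta)^{\overline{i_\omega}}\prod_{e\in E(\mathbf t)}\frac1{\sigma nx_e}. \tag{3.4}$$

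*Other edges placed by the vertices $v_\omega$.* There are boundedly many of these, and each avoids the inner vertices with probability $1-O(1/n)$.

*All remaining edges.* Such an edge $(v,j)$ avoids the inner vertices with probability $1-W_v/c_{v,j}$, where their total weight is
$$W_v=\sum_{\omega\in V^\circ(\mathbf t)}(k_\omega+\delta)\mathbf 1\{nx_\omega<v\}+\sum_{e\in E(\mathbf t)}\mathbf 1\{nx_e<v\}.$$
This weight is bounded and vanishes for $v\le\varepsilon n$, so that $W_v/c_{v,j}=O(1/n)$. We take logarithms and apply (3.3) to each indicator. Leaving out the vertices $v_\omega$ changes the sum by only $O(1/n)$. The remaining edges thus contribute
$$(1+o(1))\prod_{\omega\in V^\circ(\mathbf t)}x_\omega^{(1-\chi)(k_\omega+\delta)}\prod_{e\in E(\mathbf t)}x_e^{1-\chi}. \tag{3.5}$$

Multiplying (3.4) by (3.5) proves the lemma. ∎

### 3.2 Concluding the proof

**Proof of Theorem 2.2.** Under $\mathbb P_m$, the first two moments of $\frac1n\sum_v\varphi(B_r(v))$ are $\mathbb E_m[\varphi(B_r(o_1))]$ and $\mathbb E_m[\varphi(B_r(o_1))\varphi(B_r(o_2))]$. By Proposition 3.1, they converge to $\mathbb E[\varphi(B_r(\varnothing))]$ and its square. Chebyshev's inequality gives convergence in $\mathbb P_m$-probability, and dominated convergence removes the conditioning. ∎

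**Corollary 3.4 (Vertices in large clusters).** *Let $N_K(n)$ count the vertices in components of $G_n(\pi)$ of size at least $K$. Let $\zeta_K(\pi)$ be the probability that the root cluster of the percolated tree has size at least $K$. Then $N_K(n)/n\to\zeta_K(\pi)$ in probability, both under $\mathbb P$ and under $\mathbb P_m$ for almost every $\boldsymbol m$.*

**Proof.** Given $G_n$, the probability that $v$ is counted is a function of the unmarked neighbourhood $B_K(v)$. Two vertices with disjoint $K$-neighbourhoods are counted independently. By Proposition 3.1, the first two moments of $N_K(n)/n$ converge to $\zeta_K(\pi)$ and $\zeta_K(\pi)^2$. ∎

## 4 Percolation threshold for the Pólya point tree

In Sections 4 and 5, $M\equiv m\ge2$. The *type* of a non-root node is $(u,s)$, where $u=-\log(\text{age})\ge0$ is its *position* and $s$ is its label. Given the types of the children of a node, their subtrees are independent, with laws depending only on these types. We write $\mathbb E_{u,s}$ for expectation in the percolated tree started from a node of type $(u,s)$, and $S(f)$ for the sum of $f$ over the types of the retained children of that node.

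By Section 2.2, the retained $\mathsf O$-children have mean density $\pi c_{s\mathsf O}e^{-\chi(z-u)}$ at positions $z>u$. The retained $\mathsf Y$-children have mean density $\pi c_{s\mathsf Y}e^{(1-\chi)(u-z)}$ at positions $0\le z<u$. Here
$$c_{\mathsf{OO}}=c_{\mathsf{YY}}=\frac{m(m+\delta)}\sigma,\qquad c_{\mathsf{OY}}=\frac{m(m+\delta+1)}\sigma,\qquad c_{\mathsf{YO}}=\frac{(m-1)(m+\delta)}\sigma .$$
Put
$$\alpha=c_{\mathsf{OO}},\qquad\beta=\sqrt{c_{\mathsf{OY}}c_{\mathsf{YO}}},\qquad\gamma=\chi-\frac12=\frac{\delta}{2\sigma}.$$
Then $\alpha,\beta>0$, $\gamma<1/2$ and $\pi_c=\max\{\gamma,0\}/(\alpha+\beta)$.

We symmetrise the two densities using the weight
$$w(u,\mathsf O)=\sqrt{c_{\mathsf{OY}}}\;e^{u/2},\qquad w(u,\mathsf Y)=\sqrt{c_{\mathsf{YO}}}\;e^{u/2}.$$
Let $\bar s$ denote the label other than $s$. Substitution shows that, for $f\ge0$,
$$\mathbb E_{u,s}[S(wf)]=\pi\,w(u,s)\big(\alpha I_sf(u)+\beta I_{\bar s}f(u)\big), \tag{4.1}$$
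where
$$I_{\mathsf O}f(u)=\int_u^\infty e^{-\gamma(z-u)}f(z,\mathsf O)\,dz,\qquad I_{\mathsf Y}f(u)=\int_0^ue^{-\gamma(u-z)}f(z,\mathsf Y)\,dz .$$

### 4.1 The subcritical and critical regimes

**Proposition 4.1 (Extinction).** *If $\pi\le\pi_c$, then $\zeta(\pi)=0$.*

**Proof.** We may assume that $\pi>0$, so that $0<\pi(\alpha+\beta)\le\gamma$. For $f=1$ we have $I_{\mathsf O}f(u)=1/\gamma$ and $I_{\mathsf Y}f(u)=(1-e^{-\gamma u})/\gamma$. By (4.1),
$$\mathbb E_{u,s}[S(w)]\le w(u,s)-\frac{\pi\min\{\alpha,\beta\}}{\gamma}\,w(u,s)e^{-\gamma u}\le w(u,s)-c$$
for a constant $c>0$, because $\gamma<1/2$ and $u\ge0$.

Let $Z_k$ be the size of generation $k$ of the cluster, and $H_k$ its total weight. Then $\mathbb E_{u,s}[H_{k+1}]\le\mathbb E_{u,s}[H_k]-c\,\mathbb E_{u,s}[Z_k]$. Summing over $k$ gives
$$\mathbb E_{u,s}\Big[\sum_{k\ge0}Z_k\Big]\le\frac{w(u,s)}c<\infty .$$
The root has finitely many children, so its cluster is almost surely finite. ∎

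### 4.2 The supercritical regime

The following argument covers all $\delta>-m$ at once.

**Proposition 4.2 (Survival).** *If $\pi>\pi_c$, then $\zeta(\pi)>0$.*

**Lemma 4.3 (A growing test function).** *Suppose that $\pi>0$ and $\pi(\alpha+\beta)>\gamma$. Then there are $\eta\in(0,1)$, $L\in(0,\infty)$ and a function $h(u,s)$, continuous and strictly positive for $u\in[0,L]$ and zero for $u>L$, such that*
$$\mathbb E_{u,s}[S(h)]\ge h(u,s)/\eta\qquad\text{for all }(u,s).$$

**Proof of Proposition 4.2 subject to Lemma 4.3.** For a node at position $u\le L$, the number of children is stochastically at most $m+\mathrm{Poisson}(\Gamma e^{L})$, where $\Gamma$ has shape $m+\delta+1$. As $h$ is bounded, $\mathbb E_{u,s}[S(h)^2]\le C$ for all $u\le L$.

Since $h$ is bounded away from zero on $[0,L]$, we can fix $\varepsilon>0$ with $C\varepsilon\le(1/\eta-1)h$ there. Using $e^{-y}\le1-y+y^2$ for $y\ge0$, we obtain, for $u\le L$,
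$$\mathbb E_{u,s}\big[e^{-\varepsilon S(h)}\big]\le1-\frac{\varepsilon h(u,s)}\eta+C\varepsilon^2\le1-\varepsilon h(u,s)\le e^{-\varepsilon h(u,s)} .$$
For $u>L$ the resulting inequality is trivial, since $h(u,s)=0$.

Now let $H_k$ be the sum of $h$ over generation $k$ of the cluster. By the branching property and induction, $\mathbb E_{u,s}[e^{-\varepsilon H_k}]\le e^{-\varepsilon h(u,s)}$ for all $k$. An empty generation has $H_k=0$. Hence, for $u\le L$, the extinction probability is at most $e^{-\varepsilon h(u,s)}<1$.

With positive probability the root has a retained child at a position in $[0,L]$. Therefore $\zeta(\pi)>0$. ∎

**Proof of Lemma 4.3.** Choose $\eta\in(0,1)$ so close to $1$ that
$$\gamma\le\eta\pi(\alpha+\eta\beta). \tag{4.2}$$
Recalling that $\pi$ is the retention probability, set
$$\psi=\arccos(-\eta),\qquad\theta=\eta\pi\beta\sin\psi,\qquad L=\psi/\theta,\qquad g(u)=\sin(\theta u).$$
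Then $g(0)=0$ and $g>0$ on $(0,L]$. For $u\in[0,L]$, define
$$f(u,\mathsf Y)=\alpha g(u)+\beta g(L-u),\qquad f(u,\mathsf O)=\alpha g(L-u)+\beta g(u).$$
Both functions are continuous and strictly positive on $[0,L]$. Put $f=0$ for $u>L$, and $h=wf$.

The addition formula gives $g(L-u)=\sin\psi\cos(\theta u)+\eta g(u)$, and therefore
$$g'(u)=\eta\pi\beta\big(g(L-u)-\eta g(u)\big).$$
By (4.2), it follows that $g'(u)+\gamma g(u)\le\eta\pi f(u,\mathsf Y)$ on $[0,L]$. Integrating from $0$, we get
$$g(u)=\int_0^ue^{-\gamma(u-z)}\big(g'(z)+\gamma g(z)\big)\,dz\le\eta\pi I_{\mathsf Y}f(u).$$
Since $f(z,\mathsf O)=f(L-z,\mathsf Y)$ on $[0,L]$, also
$$g(L-u)\le\eta\pi I_{\mathsf Y}f(L-u)=\eta\pi I_{\mathsf O}f(u).$$
Inserting these two bounds into the definition of $f$ yields
$$f(u,s)\le\eta\pi\big(\alpha I_sf(u)+\beta I_{\bar s}f(u)\big).$$
By (4.1), this is the required inequality. ∎

**Remark 4.4 (Continuity at the threshold).** The function $\zeta$ is non-decreasing and is the decreasing limit of the continuous functions $\zeta_K$. It is therefore right-continuous. By Proposition 4.1 it is continuous at $\pi_c$, as also stated in [20, Section 5.2].

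## 5 The giant is local

It remains to show that nearly all vertices in large clusters belong to a single component.

**Lemma 5.1 (Late vertices merge the large clusters).** *Let $\pi>0$, $\varepsilon\in(0,1)$ and $n_0=\lfloor(1-\varepsilon)n\rfloor$. There is a $K$ such that, with high probability, the largest component of $G_n(\pi)$ satisfies*
$$|\mathcal C_1|\ge N_K(n_0)-3\varepsilon n .$$

**Proof of Theorem 2.1 subject to Lemma 5.1.** For every $K$, we have $|\mathcal C_1|+|\mathcal C_2|\le N_K(n)+2K$. Since $\zeta_K(\pi)\downarrow\zeta(\pi)$, Corollary 3.4 gives
$$\frac{|\mathcal C_1|+|\mathcal C_2|}{n}\le\zeta(\pi)+o_{\mathbb P}(1).$$
This settles the case $\pi=0$. For $\pi>0$, Lemma 5.1 and Corollary 3.4 give, for every $\varepsilon\in(0,1)$,
$$\frac{|\mathcal C_1|}{n}\ge(1-\varepsilon)\zeta(\pi)-3\varepsilon-o_{\mathbb P}(1).$$
These bounds prove both limits. Propositions 4.1 and 4.2 show that $\zeta(\pi)>0$ exactly when $\pi>\pi_c$. ∎

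**Proof of Lemma 5.1.** We decide whether an edge is retained at the moment it is placed, so that $G_{n_0}(\pi)\subseteq G_n(\pi)$. Put
$$q=\Big(\frac{\pi(m+\delta)\varepsilon}{2\sigma}\Big)^2,\qquad\text{and fix}\qquad K>\frac{\log2}{q\varepsilon}.$$

Condition on the first $n_0$ steps, including the percolation. Let $V$ be the union of the components of $G_{n_0}(\pi)$ of size at least $K$, so that $|V|=N_K(n_0)$. A *split* is a partition $V=A\sqcup B$ into unions of these components, with $|A|,|B|\ge\varepsilon n$. There are at most $n/K$ such components, and hence at most $2^{n/K}$ splits.

*Every split is bridged.* Fix a split. We say that $v\in(n_0,n]$ *bridges* it if the first edge of $v$ attaches to $A$, the second attaches to $B$, and both are retained.

Every vertex of $V\setminus\{1,2\}$ has weight at least $m+\delta>0$. By (2.1), the total weight is at most $\sigma n+O(1)$. For large $n$, each of $A$ and $B$ therefore always carries a fraction at least $(m+\delta)\varepsilon/(2\sigma)$ of the total weight. So $v$ bridges the split with conditional probability at least $q$, whatever has happened before.

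There are at least $\varepsilon n$ such vertices $v$. The probability that some split has no bridge is thus at most
$$2^{n/K}e^{-q\varepsilon n}\longrightarrow0 .$$

*Conclusion.* Suppose that every split is bridged. We may assume that $|V|>3\varepsilon n$, since otherwise there is nothing to prove. The components of $G_n(\pi)$ divide $V$ into classes. No union of classes can be one side of a split, as that split would have no bridge.

If every class had size less than $\varepsilon n$, adding classes one at a time would produce a union of size in $[\varepsilon n,2\varepsilon n)$, and hence a split. So some class has size at least $\varepsilon n$. Its complement in $V$ must then have size less than $\varepsilon n$, which gives $|\mathcal C_1|>|V|-\varepsilon n$. ∎

This completes the proof of Theorem 2.1.

## 6 Discussion

The thesis asks for the percolation threshold when the out-degrees are random, as in [11, 14]. It names the Kesten–Stigum condition and large-set expansion as the obstacles [20, Discussion]. Our proof uses neither, and it extends as follows.

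**Corollary 6.1 (Random out-degrees).** *Suppose that $\mathbb E[M]<\infty$ and $\mathbb P(M\ge2)>0$. Then the conclusions of Theorem 2.1 hold for models (A), (B) and (D), with*
$$\pi_c=\frac{\max\{\delta,0\}}{2\Big(\mathbb E[M(M+\delta)]+\sqrt{\mathbb E[M(M-1)]\;\mathbb E[(M+\delta)(M+\delta+1)]}\Big)},$$
*read as $0$ when $\mathbb E[M^2]=\infty$.*

**Proof.** Section 3 already allows random $M$. The law of the out-degree of a node depends only on its label, so $(u,s)$ remains a valid type. Averaging over the table in Section 2.2 gives
$$c_{\mathsf{OO}}=c_{\mathsf{YY}}=\frac{\mathbb E[M(M+\delta)]}\sigma,\qquad c_{\mathsf{OY}}=\frac{\mu\,\mathbb E[(M+\delta)(M+\delta+1)]}{\sigma(\mu+\delta)},\qquad c_{\mathsf{YO}}=\frac{(\mu+\delta)\,\mathbb E[M(M-1)]}{\sigma\mu}.$$
Thus again $\pi_c=\max\{\gamma,0\}/(\alpha+\beta)$.

If $0<\pi\le\pi_c$, these constants are finite and positive, and the proof of Proposition 4.1 is unchanged.

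If $\pi>\pi_c$, delete the children of all non-root nodes whose out-degree exceeds $D$. This inserts $\mathbf 1\{M\le D\}$ into the three expectations above, and leaves $\mu$, $\sigma$ and $\gamma$ unchanged. By monotone convergence, $\beta>0$ and $\pi(\alpha+\beta)>\gamma$ for large $D$. Section 4.2 then applies to the pruned tree, with $D$ replacing $m$ in the bound on the number of children.

Finally, we run the proof of Lemma 5.1 under $\mathbb P_m$. Almost surely, the total weight is at most $(\sigma+o(1))n$, and for large $n$ at least $\mathbb P(M\ge2)\varepsilon n/2$ of the late vertices place two or more edges. It suffices to replace $m$ by $\min\operatorname{supp}(M)$ in $q$, and to take $K>2\log2/(q\varepsilon\,\mathbb P(M\ge2))$. ∎
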